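# A bilinear proof of Takasaki's relation for cubic Hodge integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki proved that the Toda Lax operators attached to the two-partition cubic Hodge integrals satisfy $L^{1/(\tau+1)}=-\bar L^{-1/(\tau^{-1}+1)}$. We show that this relation is the ground-state matrix element of a commutation relation on the tensor square of Fock space. The proof uses no factorization problem, no Lax equations and no initial value problem.

## 1. Introduction

**Known results.** Liu, Liu and Zhou [LLZ] expressed the two-partition cubic Hodge integrals through the topological vertex. Zhou [Z] showed that their generating function lifts to a tau function $\mathcal T$ of the 2D Toda hierarchy. Takasaki's main theorem [T1, Theorem 4] says that the Lax operators of $\mathcal T$ satisfy
$$L^{1/(\tau+1)}=-\bar L^{-1/(\tau^{-1}+1)}.$$
This explains why hierarchies of Volterra type govern these integrals. His proof has four stages.

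1. The function $\mathcal T$ is a Toda tau function on every shifted lattice $c+\mathbb Z$. The Lax equations then hold by the general theory [UT].
2. By [T0, Tb], the dressing operators solve a factorization problem for infinite matrices. This problem is solved at time zero.
3. Both fractional powers are computed at time zero, with the help of Orlov–Schulman operators.
4. Uniqueness for the initial value problem of the Lax equations extends the equality to all times.

In [T2], stage 3 is shortened for the one-partition specialization, which concerns $L$ alone. The other stages remain. The related Hodge–FVH correspondence was proved in [LYZZ] through Virasoro constraints and loop equations. I know of no proof of the full relation other than that of [T1].

**What is new.** We prove the same theorem without these four stages. The idea is to use the operator
$$\Omega_\alpha=\sum_x\psi_x\otimes\psi^*_{x+\alpha}$$
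with *non-integral* $\alpha$, so that the two tensor factors live on different lattices. We move it through the operator that defines $\mathcal T$ and take a matrix element. This gives the theorem at all times at once. The only outside input is textbook free-fermion calculus, stated in (1) and (3) below.

**Credit.** The operator $\Omega_0$ and the triangularity argument of §3.3 are classical [MJD, UT]. Integer shifts of $\Omega_0$ are a standard way to describe reductions; see for example [LYWC]. Relations (6) and (7) are tensor-square analogues of the shift symmetries of Nakatsu and Takasaki [NT], and the same elementary $q$-identity underlies stage 3 above. We prove both relations directly.

## 2. Definitions and statement

Fix $\tau\in\mathbb C\setminus\{0,-1\}$ and put
$$a=\frac1{\tau+1},\qquad b=\frac1{\tau^{-1}+1},\qquad\text{so that}\quad a+b=1.$$
Fix $q\in\mathbb C^\times$, not a root of unity, and a value of $\log q$. Write $q^A=e^{A\log q}$. The times $t=(t_k)_{k\ge1}$ and $\bar t=(\bar t_k)_{k\ge1}$ are formal variables.

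**Fock space.** Let $F$ be the direct sum of the usual fermionic Fock spaces over all the lattices $c+\mathbb Z\subset\mathbb C$. It has the basis
$$|\nu,s\rangle=e_{x_1}\wedge e_{x_2}\wedge\cdots,\qquad x_i=s+\nu_i-i+1,$$
where $\nu$ is a partition and $s\in\mathbb C$. The dual basis is $\langle\nu,s|$. We omit $\nu$ when it is empty.

Let $\psi_x=e_x\wedge{}$, and let $\psi_x^*$ be its transpose. Both are zero on $|\nu,s\rangle$ unless $x-s\in\mathbb Z$. (Our $\psi_x$ is $\psi_{-x}$ in [T1].) For integers $k\ne0$ put $J_k=\sum_x\psi_x\psi^*_{x+k}$. Define $K$ by
$$K|\nu,s\rangle=\bigl(\kappa(\nu)+2s|\nu|+f(s)\bigr)|\nu,s\rangle,$$
where $\kappa(\nu)=\sum_i\nu_i(\nu_i-2i+1)$ and $f(s)=(4s^3-s)/12$.

**The tau function.** Put
$$\Gamma_\pm=e^{X_\pm},\qquad X_\pm=\sum_{k\ge1}\frac{J_{\pm k}}{k\,(q^{-k/2}-q^{k/2})}.$$
For $|q|<1$ these are the operators $\Gamma_\pm(q^{-\rho})$ of [T1]. Define
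$$h=q^{K/(2a)}\,\Gamma_-\Gamma_+\,q^{K/(2b)},\qquad g=e^{\sum_k t_kJ_k}\,h\,e^{-\sum_k\bar t_kJ_{-k}},$$
$$\mathcal T(s)=\mathcal T(s,t,\bar t)=\langle s|g|s\rangle .$$
For integral $s$ this is the definition in [T1, §3.3]. The matrix elements of $J_k$ do not depend on $s$, so $s$ enters only through the eigenvalues of $K$. Thus for other $s$ it is the continuation used in [T1, §3.4]. The series $\mathcal T(s)$ is invertible, since its constant term is $q^{f(s)/(2ab)}$.

**The Lax operators.** Let $\Lambda^\alpha$ be the shift $s\mapsto s+\alpha$, and let $[z]=(z,z^2/2,z^3/3,\dots)$. The dressing operators
$$W=\sum_{n\ge0}w_n(s)\Lambda^{-n},\qquad \bar W=\sum_{n\ge0}\bar w_n(s)\Lambda^n$$
are defined by
$$\sum_{n\ge0} w_n(s)z^{n}=\frac{\mathcal T(s-1,t-[z],\bar t)}{\mathcal T(s-1)},\qquad 
\sum_{n\ge0}\bar w_n(s)z^n=\frac{\mathcal T(s,t,\bar t-[z])}{\mathcal T(s-1)}.$$
Since $w_0=1$ and $\bar w_0=\mathcal T(s)/\mathcal T(s-1)$, they are invertible as series in $\Lambda^{-1}$ and in $\Lambda$ respectively. As in [T1, §4.1], the Lax operators and their powers are
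$$L^\alpha=W\Lambda^\alpha W^{-1},\qquad \bar L^\alpha=\bar W\Lambda^\alpha\bar W^{-1}.$$

> **Theorem** (Takasaki). $\;L^{a}=-\bar L^{-b}$.

## 3. Proof

### 3.1. Three standard facts

The canonical anticommutation relations give
$$[J_k,\psi_x]=\psi_{x-k},\qquad [J_k,\psi^*_x]=-\psi^*_{x+k}.\tag{1}$$

Since $f(s)-f(s-1)=(s-\frac12)^2$, the eigenvalue of $K$ on $|\nu,s\rangle$ equals $f(s-N)+\sum_{i\le N}(x_i-\frac12)^2$ for all large $N$. Inserting $e_x$ raises $s$ and $N$ by one and adds one term to the sum. Hence
$$[K,\psi_x]=(x-\tfrac12)^2\psi_x,\qquad [K,\psi^*_x]=-(x-\tfrac12)^2\psi^*_x.\tag{2}$$

The boson–fermion correspondence on ground states [MJD] reads
$$\langle s-1|\,e^{-\sum_k z^kJ_k/k}=\sum_{n\ge0}z^n\langle s|\psi_{s-n},\qquad 
e^{\sum_k z^kJ_{-k}/k}\,|s\rangle=\sum_{n\ge0}z^n\psi_{s+n}|s-1\rangle.\tag{3}$$
These formulas are invariant under translation of all labels, so they hold for every $s\in\mathbb C$.

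### 3.2. The commutation relation

On the ordinary tensor product $F\otimes F$ define, for $\alpha\in\mathbb C$,
$$\Omega_\alpha=\sum_x\psi_x\otimes\psi^*_{x+\alpha},\qquad 
\Theta_\alpha=\sum_x q^{\,x+(\alpha-1)/2}\,\psi_x\otimes\psi^*_{x+\alpha}.$$
In a basis vector all sufficiently low sites are occupied and all sufficiently high sites are empty. So these sums are finite on every basis vector and on every dual basis vector.

> **Lemma.**
> $$\Omega_0\,(g\otimes g)=(g\otimes g)\,\Omega_0,\qquad \Omega_a\,(g\otimes g)=-(g\otimes g)\,\Omega_{-b}.\tag{4}$$

*Proof.* In this proof $J_k$ and $K$ act on $F\otimes F$ by $A\otimes1+1\otimes A$. Their exponentials, and $h$, therefore act by $A\otimes A$.

By (1) and a shift of the summation index,
$$[J_k,\Omega_\alpha]=0,\qquad [J_k,\Theta_\alpha]=(q^{k/2}-q^{-k/2})\,\Theta_{\alpha+k}.\tag{5}$$
By (2), $\Omega_0$ also commutes with $K$. This proves the first identity.

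Since $(x+\alpha-\frac12)^2-(x-\frac12)^2=2\alpha\,(x+\frac{\alpha-1}2)$, relation (2) gives
$$q^{-K/(2\alpha)}\,\Omega_\alpha\,q^{K/(2\alpha)}=\Theta_\alpha\qquad(\alpha\ne0).\tag{6}$$

By (5), $[\pm X_\pm,\Theta_\alpha]=-\sum_{k\ge1}\Theta_{\alpha\pm k}/k$. In other words, $\operatorname{ad}(\pm X_\pm)$ acts on the $\Theta$'s as $\log(1-\sigma^{\pm1})$, where $\sigma$ raises the index by one. Exponentiating gives
$$\Gamma_+\Theta_\alpha=(\Theta_\alpha-\Theta_{\alpha+1})\,\Gamma_+,\qquad 
\Theta_\alpha\Gamma_-=\Gamma_-\,(\Theta_\alpha-\Theta_{\alpha-1}).\tag{7}$$
To justify this step, replace $J_{\pm k}$ by $z^kJ_{\pm k}$ and exponentiate as a power series in $z$. Each matrix element of the resulting identity is a polynomial in $z$, so we may set $z=1$.

Now use (6), (7) and $a-1=-b$:
$$\begin{aligned}
\Omega_a\,h&=q^{K/(2a)}\,\Theta_a\,\Gamma_-\Gamma_+\,q^{K/(2b)}\\
&=q^{K/(2a)}\,\Gamma_-\,(\Theta_a-\Theta_{-b})\,\Gamma_+\,q^{K/(2b)}\\
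&=-q^{K/(2a)}\,\Gamma_-\Gamma_+\,\Theta_{-b}\,q^{K/(2b)}\;=\;-h\,\Omega_{-b}.
\end{aligned}$$
Every matrix element here is a finite sum. Indeed, $\Gamma_-$ has finitely many nonzero entries in each row, $\Gamma_+$ has finitely many in each column, and $\Gamma_-$ always stands to the left of $\Gamma_+$.

Finally, by (5), the two time-dependent factors of $g$ commute with every $\Omega_\alpha$. ∎

### 3.3. The matrix element

Identify an operator $\sum_\gamma c_\gamma(s)\Lambda^\gamma$ with the matrix whose $(s,s+\gamma)$ entry is $c_\gamma(s)$. Composition then becomes matrix multiplication. By (3), the definitions of $W$ and $\bar W$ say that
$$W(s,x)=\frac{\langle s|\psi_x\,g|s-1\rangle}{\mathcal T(s-1)},\qquad 
\bar W(s,x)=\frac{\langle s|g\,\psi_x|s-1\rangle}{\mathcal T(s-1)}.$$
Define in the same way
$$V(y,r)=\frac{\langle r-1|\psi^*_y\,g|r\rangle}{\mathcal T(r)},\qquad 
\bar V(y,r)=\frac{\langle r-1|g\,\psi^*_y|r\rangle}{\mathcal T(r)}.$$

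The vector $\langle r-1|\psi_y^*$ vanishes unless $y-r\in\mathbb Z_{\ge0}$, and it equals $\langle r|$ for $y=r$. So $V$, like $W$, is a series in $\Lambda^{-1}$ with constant term $1$. The vector $\psi^*_y|r\rangle$ vanishes unless $r-y\in\mathbb Z_{\ge0}$. So $\bar V$, like $\bar W$, is a series in nonnegative powers of $\Lambda$.

Take matrix elements between $\langle s|\otimes\langle r-1|$ and $|s-1\rangle\otimes|r\rangle$, and divide by $\mathcal T(s-1)\mathcal T(r)$. Then $\Omega_\alpha(g\otimes g)$ gives the finite sum
$$\sum_xW(s,x)\,V(x+\alpha,r)=(W\Lambda^\alpha V)(s,r),$$
and likewise $(g\otimes g)\Omega_\alpha$ gives $(\bar W\Lambda^\alpha\bar V)(s,r)$. Since $s$ and $r$ are arbitrary, (4) yields
$$WV=\bar W\bar V,\qquad W\Lambda^aV=-\bar W\Lambda^{-b}\bar V.$$

In the first equation, the left side is $1$ plus negative powers of $\Lambda$, and the right side has no negative powers. So both sides equal $1$, which means $V=W^{-1}$ and $\bar V=\bar W^{-1}$. The second equation is now $L^a=-\bar L^{-b}$. ∎

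## 4. The Volterra-type Lax operator

For completeness we deduce [T1, Corollary 1] by Takasaki's argument.

> **Corollary.**
> $$L^a=-\bar L^{-b}=\Lambda^a-u\,\Lambda^{-b},\qquad u=\frac{\mathcal T(s)\,\mathcal T(s-1-b)}{\mathcal T(s-1)\,\mathcal T(s-b)}.$$

*Proof.* The operator $L^a$ involves only $\Lambda^{a},\Lambda^{a-1},\dots$, and its first coefficient is $1$. The operator $\bar L^{-b}$ involves only $\Lambda^{-b},\Lambda^{-b+1},\dots$, and its first coefficient is $\bar w_0(s)/\bar w_0(s-b)=u$. Since $a-1=-b$, the only powers common to the two lists are $\Lambda^a$ and $\Lambda^{-b}$. ∎

For $\tau=1,2,\dots$ this is the Lax operator of the Volterra lattice and its hungry generalizations. The other reductions in [T1, §5] come from the same formula at other rational values of $\tau$.

**Remark 1.** At $t=\bar t=0$ we have $\bar w_0(s)=q^{(s-1/2)^2/(2ab)}$, so $u=q^{(\tau+1)s-\tau-1/2}$. This agrees with [T1, §4.5]. There this initial value is the main computation of the proof, whereas here it is a consequence.

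**Remark 2.** One might try to avoid the tensor square by using the one-particle matrix of $h$,
$$U=q^{(s-1/2)^2/(2a)}\prod_{i\ge1}(1-q^{i-1/2}\Lambda^{-1})^{-1}\prod_{i\ge1}(1-q^{i-1/2}\Lambda)^{-1}\;q^{(s-1/2)^2/(2b)},$$
and inserting the relation $\Lambda^aU=-U\Lambda^{-b}$ into the factorization problem. That relation is false: for real $\tau$ and $0<q<1$, all entries $U(x,y)$ with $x,y$ real and $x-y\in\mathbb Z$ are positive. The entries of $U$ are infinite sums, and the regrouping of §3.2 is not valid for them. On $F\otimes F$ the corresponding sums are finite, which is why the direct argument works there.
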